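\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Ruelle Operator Theorem without a Gap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a nonexpansive iterated function system with positive continuous weights, we prove that the Ruelle operator theorem holds as soon as the distortion series converges almost everywhere for every equilibrium state. For Dini weights it is enough that typical compositions shrink the space exponentially. This replaces the gap condition of Jiang and Ye. We also extend their theorem to arbitrary continuous maps, and show that our conditions are necessary in several classes of systems.
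\end{abstract}

\maketitle

\section{Introduction}

For a H\"older potential on a one-sided full shift, the normalized powers of the transfer operator converge to an operator of rank one. This is the Ruelle operator theorem \cite{Ru,Bo}. Walters \cite{Wa} extended it to potentials of summable variation, and Fan and Lau \cite{FL} to contractive iterated function systems with Dini weights. It can fail when a map has an indifferent fixed point. We ask how little contraction it needs.

Let $(K,d)$ be a compact metric space with more than one point. A \emph{system} consists of continuous maps $w_1,\dots,w_m:K\to K$ and continuous weights $p_1,\dots,p_m:K\to(0,\infty)$. Its Ruelle operator is
\[
Tf(x)=\sum_{j=1}^m p_j(x)f(w_jx),\qquad f\in C(K),
\]
and $\varrho$ denotes the spectral radius of $T$ for the supremum norm $\|\cdot\|$. A \emph{modulus} of the system is a nondecreasing function $\alpha$, positive on $(0,\infty)$, with $\alpha(0)=\alpha(0+)=0$ and
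\[
|\log p_j(x)-\log p_j(y)|\le\alpha(d(x,y))\qquad\text{for all } j,x,y.
\]
Every system has one. The system is \emph{Dini} if it has a modulus with $\int_0^1\alpha(t)\,dt/t<\infty$, or equivalently with $\sum_n\alpha(\theta^n)<\infty$ for $0<\theta<1$.

We list the letters of a word $J=j_1\cdots j_n$ in the order in which the maps are applied, which is the reverse of the convention in \cite{JY}. Thus
\[
w_J=w_{j_n}\circ\cdots\circ w_{j_1},\qquad p_{IJ}(x)=p_I(x)\,p_J(w_Ix),\qquad \delta(J)=\diam w_J(K),
\]
with $w_\emptyset=\mathrm{id}$ and $p_\emptyset=1$. For a finite or infinite word, $J|r$ is its prefix of length $\min(r,|J|)$. The shift on $\Sigma=\{1,\dots,m\}^{\mathbb N}$ is $\sigma$, and $[J]$ is the cylinder of $J$.

\begin{de}
The system is \emph{nonexpansive} if $d(w_jx,w_jy)\le d(x,y)$ for all $j,x,y$. The \emph{Ruelle operator theorem holds} if there are a strictly positive $h\in C(K)$ and a probability measure $\mu$ such that $\varrho^{-n}T^nf\to\mu(f)h$ uniformly for every $f\in C(K)$.
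\end{de}

In that case $(h,\mu)$ is the only pair with $Th=\varrho h$, $T^*\mu=\varrho\mu$ and $\mu(h)=1$. It defines a $\sigma$-invariant probability on $\Sigma$, the \emph{Gibbs state}
\[
\lambda_*[J]=\varrho^{-|J|}\int p_J\cdot(h\circ w_J)\,d\mu .
\]

Building on Lau and Ye \cite{LY}, Jiang and Ye \cite{JY} studied nonexpansive Dini systems with a weakly contractive branch, on their minimal invariant set. They proved the Ruelle operator theorem under the gap condition
\begin{equation}\label{gap}
\sup_{x}\sum_{|J|=k}p_J(x)\gamma_J(x)<\varrho^k\ \text{ for some }k,\qquad
\gamma_J(x)=\sup_{y\ne x}\frac{d(w_Jx,w_Jy)}{d(x,y)} .
\end{equation}
Their main theorem is the case $k=1$.

We replace this uniform inequality by a qualitative hypothesis. A $\sigma$-invariant probability $\lambda$ on $\Sigma$, with entropy $H(\lambda)$, is an \emph{equilibrium state} if
\[
H(\lambda)+\lim_{n\to\infty}\frac1n\int\log\|p_{\omega|n}\|\,d\lambda(\omega)=\log\varrho .
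\]
Every nonexpansive system has one (Lemma \ref{limit}). For a weakly contractive system these are the usual equilibrium states on the code space, with time reversed.

\begin{thm}[Main Theorem]\label{main}
For a nonexpansive system with modulus $\alpha$, the following are equivalent.
\begin{itemize}
\item[(i)] For every equilibrium state $\lambda$, and for $\lambda$-almost every $\omega$,
\begin{equation}\label{series}
\sum_{n\ge0}\alpha\big(\delta(\omega|n)\big)<\infty .
\end{equation}
\item[(ii)] $\displaystyle\sum_{n\ge0}\varrho^{-n}\sup_x\sum_{|J|=n}p_J(x)\,\alpha(\delta(J))<\infty$.
\item[(iii)] The Ruelle operator theorem holds, and \eqref{series} holds for $\lambda_*$-almost every $\omega$.
\end{itemize}
In that case $\lambda_*$ is the only equilibrium state.
\end{thm}

No Dini condition, weakly contractive branch or minimality is assumed. Condition (i) asks for neither a bound on the series nor its integrability. For Dini weights we obtain the following.

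\begin{cor}\label{dini}
A nonexpansive Dini system satisfies the Ruelle operator theorem, and satisfies {\rm(i)--(iii)} for each of its Dini moduli, under either of the following conditions.
\begin{itemize}
\item[(a)] $\limsup_n\frac1n\log\delta(\omega|n)<0$ almost everywhere, for every equilibrium state.
\item[(b)] For some $0<\theta<1$,
\begin{equation}\label{weak}
\limsup_{n\to\infty}\ \varrho^{-n}\sup_x\sum_{|J|=n,\ \delta(J)>\theta^n}p_J(x)<1 .
\end{equation}
\end{itemize}
\end{cor}

Condition \eqref{gap} forces the quantity in \eqref{weak} to tend to $0$ exponentially, whereas we only need it to stay below $1$. The bound $1$ is best possible (Remark \ref{compare}). Example \ref{cantor} gives two interval maps for which \eqref{gap} fails for every $k$ and all Dini weights.

Nonexpansiveness cannot be dropped from Theorem \ref{main} (Example \ref{counter}). It can be dropped from the theorem of Jiang and Ye.

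\begin{thm}\label{general}
Let $\alpha$ be a modulus of an arbitrary system. Suppose that there is a summable sequence $\varepsilon_n\ge0$ such that
\begin{equation}\label{mean}
\sum_{|J|=n}p_J(x)\big[\alpha(d(w_Jx,w_Jy))-\varepsilon_n\big]_+\le\varepsilon_n\varrho^n
\qquad(n\ge0,\ x,y\in K).
\end{equation}
Then the Ruelle operator theorem holds. In particular it holds for every Dini system such that, for some $k\ge1$ and $s>0$,
\begin{equation}\label{two}
\sup_{x\ne y}\sum_{|J|=k}p_J(x)\Big(\frac{d(w_Jx,w_Jy)}{d(x,y)}\Big)^s<\varrho^k .
\end{equation}
\end{thm}

Our last result is a converse. Let $\mathcal D$ be the Banach space of functions $\phi$ on $K$ with finite norm $\|\phi\|+\int_0^1\sup_{d(x,y)\le t}|\phi(x)-\phi(y)|\,dt/t$.

\begin{thm}\label{converse}
Consider a nonexpansive system with a Dini modulus and $m\ge2$. In each of the following cases the Ruelle operator theorem is equivalent to \eqref{weak}, and to each of {\rm(i)} and {\rm(ii)}.
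\begin{itemize}
\item[(a)] Some composition $w_U$ is a strict contraction.
\item[(b)] $K$ is an interval and the $w_j$ are injective with nonoverlapping images.
\item[(c)] The $w_j$ are injective and their images partition $K$; there are $c,s>0$ with
\[
\dist\big(w_JK,K\setminus w_JK\big)\ge c\,\delta(J)^s\qquad\text{for all } J\neq\emptyset;
\]
and $(\log p_j)_j$ lies outside a meagre subset of $\mathcal D^m$ that depends only on the maps.
\end{itemize}
In case {\rm(b)}, even without nonexpansiveness, the Ruelle operator theorem holds if and only if $\max_{|J|=k}\|p_J\|<\varrho^k$ for some $k$.
\end{thm}

We do not obtain a necessary and sufficient condition for all nonexpansive systems: Remark \ref{compare} shows that (i) is not always necessary.

Further conditions of gap type appear in \cite{Ye,JY2}. For probability weights, \eqref{two} is the average contraction of Barnsley, Demko, Elton and Geronimo \cite{BDEG}; see \cite{OS} for recent work in that setting and \cite{He} for Lipschitz weights. Hypotheses on the Lyapunov exponents of all equilibrium states have been used for H\"older or smooth potentials of smooth maps \cite{IR,Li,BC}. Corollary \ref{dini}(a) is an analogue that needs no derivative. The last condition in Theorem \ref{converse} is the familiar hyperbolicity of the potential \cite{DKU,LR}.

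Another approach keeps the distortion bounded along \emph{all} words \cite{Kl,GI}. Most recently, Verbitskiy \cite{Ve} proved that for an irreducible operator a two-sided bound on $\varrho^{-n}T^n1$ already yields a continuous eigenfunction, and deduced the Ruelle operator theorem under Bowen's condition. Our systems need not have bounded distortion, and proving the bound on $\varrho^{-n}T^n1$ is our main task.

In \S2 we collect facts about equilibrium states. In \S3 we prove Theorem \ref{general}, which is our basic criterion. Theorem \ref{main} and Corollary \ref{dini} are proved in \S4. Theorem \ref{converse} and the examples are in \S5.

\section{Preliminaries}

Dividing the weights by $\varrho$, we assume in all proofs that $\varrho=1$. Put
\[
M_n=\|T^n1\|=\|T^n\|,\qquad M_n^*=\max_{0\le i\le n}M_i .
\]
Positivity and the spectral radius formula give
\begin{equation}\label{basic}
\min_K T^n1\le1\le M_n,\qquad \log M_n^*=o(n).
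\end{equation}
Call $n$ a \emph{record} if $M_n=M_n^*$. To bound the sequence $M_n$ it suffices to bound it at records.

We use the Krein--Rutman theorem in the following form \cite[Appendix]{Sc}: the spectral radius of a positive operator on $C(K)$ is an eigenvalue of its adjoint, with a positive eigenmeasure. So there is a probability $\mu_0$ with $T^*\mu_0=\mu_0$.

In the rest of this section the system is nonexpansive.

\begin{lemma}\label{net}
Uniformly over all families of numbers $c_J\ge0$,
\[
\sum_{|J|=n}c_J\|p_J\|\le e^{o(n)}\sup_x\sum_{|J|=n}c_J\,p_J(x).
\]
\end{lemma}

\begin{proof}
If $Z$ is a finite $t$-net of $K$, then $\|p_J\|\le e^{n\alpha(t)}\sum_{z\in Z}p_J(z)$. Sum over $J$, and note that $\alpha(t)$ can be made arbitrarily small.
\end{proof}

For a probability $P$ on the words of length $n$, put
\[
F(P)=\sum_{|J|=n}P(J)\log\frac{\|p_J\|}{P(J)} .
\]
This function is continuous and concave. If $P'$ and $P''$ are the laws of the first $r$ and the last $n-r$ letters, then $F(P)\le F(P')+F(P'')$. For any function $\xi$ of the word, Jensen's inequality gives
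\begin{equation}\label{gibbs}
F(P)+\E_P\xi\le\log\sum_{|J|=n}e^{\xi(J)}\|p_J\| .
\end{equation}

Let $\lambda$ be invariant, and let $\lambda_n$ be the law of $\omega|n$. The left side in the definition of an equilibrium state equals $\inf_nF(\lambda_n)/n$. It is affine in $\lambda$, and it is at most $0$ by \eqref{gibbs} and Lemma \ref{net}. Hence $\lambda$ is an equilibrium state exactly when $F(\lambda_n)\ge0$ for all $n$. The equilibrium states form a compact convex set whose extreme points are ergodic.

A \emph{random suffix} for $P$ is obtained by drawing a word $W$ from $P$ and then choosing one of its $n$ nonempty suffixes uniformly. The next lemma is the usual construction in the variational principle; compare \cite{CFH}.

\begin{lemma}\label{limit}
Consider a sequence of probabilities $P$ on words of lengths $n\to\infty$, with $\liminf F(P)/n\ge0$, and let $I$ be their random suffixes. There are a subsequence and an equilibrium state $\lambda$ such that the law of $I|r$ tends to $\lambda_r$ for every $r$. In particular, equilibrium states exist.
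\end{lemma}

\begin{proof}
Along a subsequence all these laws converge, and the limits are the marginals of an invariant probability $\lambda$. Fix $r$. Cut $W$ into blocks of length $r$, with two shorter end pieces, in each of the $r$ possible ways. Each of the $n-r+1$ positions of a block occurs once. If $\bar P$ is the average of the laws of these blocks, subadditivity and concavity give
\[
rF(P)\le(n-r+1)F(\bar P)+O_r(1).
\]
Since $\bar P\to\lambda_r$, we get $F(\lambda_r)\ge0$. For existence take $P(J)$ proportional to $\|p_J\|$, so that $F(P)\ge\log M_n\ge0$.
\end{proof}

\section{Ruelle Operator Theorem}

We first bound $T^n1$ by applying Jensen's inequality at records. The passage from equicontinuity to convergence then follows the classical scheme of \cite{Wa,LY}.

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Bounds.} Fix $n,x,y$. On words of length $n$ consider the probability
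\[
P_{x,n}(J)=p_J(x)/T^n1(x),
\]
and put $B=M_n^*/T^n1(x)\ge1$. For a word $I$ of length $i\le n$,
\begin{equation}\label{prefix}
P_{x,n}\{J|i=I\}=\frac{p_I(x)\,T^{n-i}1(w_Ix)}{T^n1(x)}\le B\,p_I(x).
\end{equation}
Write $d_i=d(w_{J|i}x,w_{J|i}y)$ and $\Delta=\sum_{i<n}\alpha(d_i)$. By \eqref{mean} and \eqref{prefix},
\begin{equation}\label{di}
\E\,\alpha(d_i)\le\varepsilon_i+B\varepsilon_i\le2B\varepsilon_i\qquad(0\le i\le n).
\end{equation}
Let $C=2\sum_i\varepsilon_i$. Since $p_J(y)\ge p_J(x)e^{-\Delta}$, Jensen's inequality yields
\[
T^n1(y)\ge T^n1(x)\,e^{-\E\Delta}\ge T^n1(x)\,e^{-BC}.
\]
Let $x$ maximize and $y$ minimize $T^n1$. If $n$ is a record, then $B=1$, and \eqref{basic} gives $M_n\le e^C$. This bound therefore holds for all $n$. For arbitrary $n$ the same choice of $x$ has $B\le e^C$, so $\min T^n1\ge\exp(-Ce^C)$. Consequently $B$ is bounded by a constant $B_0$ for all $x$ and $n$.

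\emph{Equicontinuity.} For continuous $f$ with $0\le f\le1$,
\[
T^nf(x)-T^nf(y)\le e^C\big(\E\Delta+\E|f(w_Jx)-f(w_Jy)|\big).
\]
For every $N$,
\[
\E\Delta\le\sum_{i<N}\max_{|I|=i}\alpha(d(w_Ix,w_Iy))+2B_0\sum_{i\ge N}\varepsilon_i .
\]
So $\E\Delta\to0$ as $d(x,y)\to0$, uniformly in $n$. Also, \eqref{di} gives
\begin{equation}\label{sync}
P_{x,n}\{d_n>t\}\le2B_0\varepsilon_n/\alpha(t)\qquad(t>0).
\end{equation}
So the second expectation tends to $0$ as $n\to\infty$, uniformly in $x,y$. It follows that $(T^nf)_n$ is equicontinuous for every $f\in C(K)$.

\emph{Convergence.} The Ces\`aro means of $T^n1$ have a uniform limit point $h>0$, and $Th=h$. Put $Qf=T(hf)/h$. For real $f$ the sequence $Q^nf$ is equicontinuous, its maxima decrease to a limit $u$, and its minima increase to a limit $v$.

Choose $n_i\to\infty$ such that $Q^{n_i-r}f$ converges uniformly to some $f_r$ for every $r\ge0$. The family $(f_r)$ is equicontinuous, $Q^rf_r=f_0$, $\max f_r=u$ and $\min f_r=v$. Take $x,y$ with $f_0(x)=u$ and $f_0(y)=v$. Since the weights are positive, $f_r(w_Jx)=u$ and $f_r(w_Jy)=v$ whenever $|J|=r$. By \eqref{sync}, $\inf_Jd(w_Jx,w_Jy)=0$. Hence $u=v$.

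Thus $T^nf=hQ^n(f/h)$ converges uniformly to $\mu(f)h$, where $\mu$ is a positive linear functional. The choice of $h$ gives $\mu(1)=1$.

\emph{The Dini case.} Iterating \eqref{two} gives $C'$ and $\eta<1$ with
\begin{equation}\label{expo}
\sum_{|J|=n}p_J(x)\,d(w_Jx,w_Jy)^s\le C'\eta^n\qquad(n\ge0,\ x,y\in K).
\end{equation}
Choose $\theta$ with $\eta<\theta^s<1$. By \eqref{expo}, the words with $d(w_Jx,w_Jy)>\theta^n$ have total weight at most $C'(\eta/\theta^s)^n$. So \eqref{mean} holds with $\varepsilon_n=\alpha(\theta^n)+C'\alpha(\diam K)(\eta/\theta^s)^n$.
\end{proof}

Whenever the Ruelle operator theorem holds, we write
\[
q_J(x)=p_J(x)h(w_Jx)/h(x).
\]
These weights have the same product rule as the $p_J$ and are uniformly comparable to them. They satisfy $\sum_{|J|=n}q_J=1$.

\begin{pro}\label{unique}
If the Ruelle operator theorem holds for a nonexpansive system, then $\lambda_*$ is its only equilibrium state.
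\end{pro}

\begin{proof}
Suppose that an equilibrium state $\lambda$ has $\lambda[U]\ne\lambda_*[U]$ for some word $U$. Uniformly on $K$,
\[
\sum_{|I|=n}q_{IU}=h^{-1}\,T^n\big(p_U\cdot(h\circ w_U)\big)\longrightarrow\lambda_*[U].
\]
So for a large $r$ and a suitable sign, the function $\xi(J)=\pm(\one\{J\text{ ends with }U\}-\lambda[U])$ on words of length $r$ satisfies $\sup_x\sum_Jq_J(x)\xi(J)<0$. Its mean under $\lambda_r$ is zero. For small $t>0$,
\[
\eta:=\sup_x\sum_{|J|=r}q_J(x)e^{t\xi(J)}<1 .
\]
For $|W|=Nr$ let $\Xi(W)$ be the sum of $\xi$ over the $N$ consecutive blocks of $W$. Then $\sum_Wp_W(x)e^{t\Xi(W)}\le C\eta^N$ for all $x$. Now \eqref{gibbs} and Lemma \ref{net} give $0\le F(\lambda_{Nr})\le N\log\eta+o(N)$, a contradiction.
\end{proof}

\section{Some sufficient conditions}

In this section the system is nonexpansive. Put $a(J)=\alpha(\delta(J))$ and $a_0=a(\emptyset)>0$. For finite or infinite words put
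\[
D(J)=\sum_{0\le r<|J|}a(J|r).
\]
We have $\delta(IJ)\le\min(\delta(I),\delta(J))$, so $a$ can only increase when we pass to a subword. Hence, for finite $J$ and all $r$,
\begin{equation}\label{dist}
p_J(x)\le e^{D(J)}p_J(y),\qquad |J|\,a(J)\le D(J)\le D(J|r)+|J|\,a(J|r).
\end{equation}
Up to the end of Proposition \ref{key} we assume (i), that is, $D(\omega)<\infty$ almost everywhere for every equilibrium state.

The first lemma adapts Ledrappier's entropy argument \cite{Le}.

\begin{lemma}\label{lower}
There is exactly one equilibrium state $\lambda$, and there is a constant $C_0$ such that $\|p_J\|\le C_0e^{D(J)}\lambda[J]$ for all words $J$.
\end{lemma}

\begin{proof}
Put $\nu(J)=\int p_J\,d\mu_0$. Since $\sum_jp_{jJ}=Tp_J$, we have $\sum_j\nu(jJ)=\nu(J)$, and so $\sum_{|J|=n}\nu(J)=1$.

Let $D(\omega)<\infty$. Then $\log p_{\omega|n}(x)-\log p_{\omega|n}(y)$ converges uniformly in $(x,y)$. So $p_{\omega|n}/\nu(\omega|n)$ converges uniformly to a function $\rho_\omega$ with $|\log\rho_\omega|\le D(\omega)$. Define
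\[
g_\omega(J)=\lim_{n\to\infty}\frac{\nu(J\,(\omega|n))}{\nu(\omega|n)}=\int p_J\cdot(\rho_\omega\circ w_J)\,d\mu_0 .
\]
We also have $D(J\omega)\le D(J)+D(\omega)<\infty$, and
\begin{equation}\label{g}
\sum_jg_\omega(j)=1,\qquad g_\omega(IJ)=g_{J\omega}(I)\,g_\omega(J),\qquad
\Big|\log\frac{g_\omega(J)}{\nu(J)}\Big|\le D(\omega).
\end{equation}

Let $\lambda$ be an ergodic equilibrium state. By \eqref{dist} and \eqref{g}, almost everywhere
\[
\Big|\sum_{i=1}^n\log g_{\sigma^i\omega}(\omega_i)-\log\|p_{\omega|n}\|\Big|\le D(\omega)+D(\sigma^n\omega).
\]
After division by $n$ the right side tends to $0$ in probability. Apply Birkhoff's theorem to the nonpositive function $\log g_{\sigma\omega}(\omega_1)$, and Kingman's theorem to $\log\|p_{\omega|n}\|$. This gives
\[
\int\log g_{\sigma\omega}(\omega_1)\,d\lambda=\lim_n\frac1n\int\log\|p_{\omega|n}\|\,d\lambda=-H(\lambda).
\]
Let $\pi_{\sigma\omega}$ be the conditional law of $\omega_1$ given $\sigma\omega$. Then also $\int\log\pi_{\sigma\omega}(\omega_1)\,d\lambda=-H(\lambda)$. So the relative entropy of $\pi_\omega$ with respect to $(g_\omega(j))_j$ has mean zero, and the two agree almost everywhere. Iterating with \eqref{g},
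\[
\lambda[J]=\int g_\omega(J)\,d\lambda(\omega)\ge c_\lambda\,\nu(J),\qquad c_\lambda=\int e^{-D}\,d\lambda>0 .
\]

If $\lambda'$ is another ergodic equilibrium state, then $\sum_{|J|=n}\min(\lambda[J],\lambda'[J])\ge\min(c_\lambda,c_{\lambda'})$ for all $n$. The two measures are therefore not mutually singular, so they coincide. By the Krein--Milman theorem the equilibrium state is unique. Finally, $\|p_J\|\le e^{D(J)}\nu(J)$, so we can take $C_0=1/c_\lambda$.
\end{proof}

As in \cite{LY,JY}, we shall cut words into pieces of controlled distortion. Here the cuts are made from the right, and the pieces are counted with Kraft's inequality from coding theory, applied to $\lambda$.

\begin{lemma}\label{cut}
For each $A>0$ there is a constant $C_1$ with the following property. Let $s>0$, and let $\psi$ be a function from nonempty words to $[0,1]$ such that
\begin{itemize}
\item[(a)] $\psi(IJ)\le\psi(I)$ for all $I\ne\emptyset$ and all $J$;
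\item[(b)] $D(J)\le A+s|J|$ whenever $\psi(J)>0$.
\end{itemize}
Put $\Theta=1+\sum_{1\le r\le1/s}\int\psi(\omega|r)\,d\lambda$. Let $P$ be a probability on words of length $n\ge1$ such that $P(W)\le e^\kappa p_W(x)/M_n^*$ for all $W$, where $x\in K$ and $\kappa\ge1$. Then its random suffix $I$ satisfies
\[
\E\,\psi(I)\le C_1\Theta\,(s+\kappa/n).
\]
\end{lemma}

\begin{proof}
Let $S(W)$ be the sum of $\psi$ over the nonempty suffixes of $W$. Then $\E\psi(I)=\E_PS/n$ and $S(jW)=S(W)+\psi(jW)$. By (a), $S(VW)\le S(V)+S(W)$.

Fix $R\ge1$ with $C_0e^A(R^{-1}+e^{-R})\le e^{-2}$. Let $\mathcal C$ be the set of words $J$ with $S(J)\ge R\Theta$ all of whose proper suffixes have $S<R\Theta$. Each $J\in\mathcal C$ has $\psi(J)>0$ and $S(J)\le(R+1)\Theta$. A word has a suffix in $\mathcal C$ if and only if $S\ge R\Theta$ on it, and this suffix is unique. By invariance of $\lambda$,
\[
\sum_{J\in\mathcal C,\ |J|\le r}\lambda[J]=\lambda\{S(\omega|r)\ge R\Theta\}.
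\]
This is at most $1$ for every $r$. For $r=\lfloor1/s\rfloor$ it is at most $1/R$, because $\int S(\omega|r)\,d\lambda\le\Theta$. By Lemma \ref{lower} and (b),
\begin{equation}\label{kraft}
\sum_{J\in\mathcal C}\|p_J\|e^{-(R+1)s|J|}\le C_0e^A\sum_{J\in\mathcal C}\lambda[J]e^{-Rs|J|}\le C_0e^A(R^{-1}+e^{-R})\le e^{-2}.
\end{equation}

Remove suffixes belonging to $\mathcal C$ from $W$ for as long as possible. This writes $W=J_0J_1\cdots J_N$ with $J_1,\dots,J_N\in\mathcal C$ and $S(J_0)<R\Theta$. Hence
\[
S(W)\le(N+1)(R+1)\Theta .
\]
We have $p_W(x)\le p_{J_0}(x)\prod_{i\ge1}\|p_{J_i}\|$. Given $J_1,\dots,J_N$, the length of $J_0$ is determined, so the sum of $p_{J_0}(x)$ over $J_0$ is at most $M_n^*$. Since $\sum_i|J_i|\le n$, \eqref{kraft} gives
\[
P\{N=r\}\le e^{\kappa+(R+1)sn-2r}\qquad(r\ge0).
\]
Thus $\E_Pe^N\le2e^{\kappa+(R+1)sn}$, and Jensen's inequality gives $\E_PN\le1+\kappa+(R+1)sn$. The lemma follows with $C_1=3(R+1)^2$.
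\end{proof}

Fix $A\ge3$ with $\lambda\{D\le A-3\}\ge7/8$. For $k\ge1$ put
\[
s_k=2^{-k}a_0,\qquad \mathcal L_k=\{J:a(J)>s_k,\ D(J)\le A\},\qquad u_k=\sum_{J\in\mathcal L_k}\lambda[J].
\]
The set $\mathcal L_k$ is closed under taking prefixes and contains the empty word, so $u_k\ge1$. By \eqref{dist} its words have length at most $A/s_k$. For $0\le t\le a_0$,
\begin{equation}\label{dyadic}
t\le\sum_{k\ge1}s_k\one\{t>s_k\}\le2t .
\end{equation}
For every $\omega$ we have $\sum_ra(\omega|r)\one\{D(\omega|r)\le A\}\le A+a_0$. Integrating and using \eqref{dyadic},
\begin{equation}\label{sum}
\sum_{k\ge1}s_ku_k\le2(A+a_0).
\end{equation}

The main estimate says that $u_k$, which is defined through $\lambda$ alone, controls the weight of the slowly shrinking words from every starting point. Put
\[
b_{k,n}=\sup_x\sum_{|J|=n,\ a(J)>s_k}p_J(x).
\]

\begin{pro}\label{key}
There is $C_2\ge1$ such that, for all $k\ge1$ and $n\ge0$,
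\[
b_{k,n}\le M_n^*\exp\Big(1-\frac{n}{C_2u_k}\Big).
\]
\end{pro}

\begin{proof}
When $b_{k,n}>0$, put $\kappa=1+\log(M_n^*/b_{k,n})\ge1$. We must show that $n/(u_k\kappa)$ is bounded. Suppose that it tends to infinity along a sequence of pairs $(k,n)$. Then $n\to\infty$ and $L:=\lfloor n/\kappa\rfloor\to\infty$.

Let $x$ attain the supremum in $b_{k,n}$. Put $P(W)=p_W(x)/b_{k,n}$ on the words of length $n$ with $a(W)>s_k$, and let $I$ be the random suffix. This $P$ satisfies the hypothesis of Lemma \ref{cut}. Moreover $F(P)\ge\log b_{k,n}\ge-\kappa$. By Lemmas \ref{limit} and \ref{lower} we may assume that the law of $I|r$ tends to $\lambda_r$ for every $r$.

\emph{Step 1: the time spent at each level.} For $l\ge1$ let $v_l(J)$ be the number of prefixes $J'$ of $J$, including $\emptyset$ and $J$, with $J'\in\mathcal L_l$ and $a(J')\le2s_l$. Then $s_lv_l\le A+a_0$, and $\int v_l(\omega|r)\,d\lambda\le u_l$ for all $r$. Define
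\[
\psi(J)=\begin{cases}1,&J\in\mathcal L_l,\\ s_lv_l(J)/(A+a_0),&J\notin\mathcal L_l.\end{cases}
\]
Extending a word that is outside $\mathcal L_l$ does not change $\psi$, so (a) of Lemma \ref{cut} holds. By \eqref{dist}, (b) holds with $s=2s_l$. Also
\[
\Theta\le u_l+\frac1{2s_l}\cdot\frac{s_lu_l}{A+a_0}\le2u_l .
\]
Since $s_lv_l\le(A+a_0)\psi$, the lemma gives, with $C_3=6(A+a_0)C_1$,
\begin{equation}\label{level}
\E\,[s_lv_l(I)]\le C_3s_lu_l\qquad\text{whenever } s_l\ge\kappa/n .
\end{equation}

\emph{Step 2: many suffixes have bounded distortion up to time $L$.} By \eqref{sum} we can fix $l_0\ge1$ with $2C_3\sum_{l>l_0}s_lu_l\le1/8$. Fix also an integer $r_0>A/s_{l_0}$. Neither depends on $(k,n)$. Put
\[
Y=\sum_{l>l_0,\ s_l\ge\kappa/n}2s_lv_l(I).
\]
We claim that $D(I|r_0)\le A-3$ and $Y\le1$ together imply $D(I|L)\le A$.

Otherwise, let $r^*\le\min(L,|I|)$ be the least index with $D(I|r^*)>A$. Each nonzero term $a(I|r)$, $r<r^*$, of $D(I|r^*)$ has a unique level $l\ge1$ with $s_l<a(I|r)\le2s_l$, and then $I|r\in\mathcal L_l$. The terms with $l\le l_0$ have $r<r_0$, so they contribute at most $D(I|r_0)$. The terms with $s_l<\kappa/n$ contribute at most $2L\kappa/n\le2$. The other terms contribute at most $Y$. So $D(I|r^*)\le A$, a contradiction. This proves the claim.

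The probability of $D(I|r_0)\le A-3$ has a limit that is at least $7/8$. By \eqref{level}, the probability of $Y>1$ is at most $1/8$. So, far enough along the sequence, $D(I|L)\le A$ with probability at least $1/2$.

\emph{Step 3: a second cutting.} Now let $\psi(J)=\one\{J|L\in\mathcal L_k\}$. Condition (a) is clear. If $\psi(J)=1$ and $|J|>L$, then $a(J|L)\le A/L$ by \eqref{dist}. So (b) holds with $s=A/L$. Since $1/s\le L$, we have $\Theta\le u_k$.

The word $I|L$ is a subword of $W$, so $a(I|L)>s_k$. Therefore $\psi(I)=1$ whenever $D(I|L)\le A$. Step 2 and Lemma \ref{cut} give
\[
\frac12\le\E\,\psi(I)\le C_1u_k\Big(\frac AL+\frac\kappa n\Big)\le C_1(2A+1)\frac{u_k\kappa}{n}\longrightarrow0 ,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Let $n$ be a record, and let $x$ maximize $T^n1$. Take expectations for $P_{x,n}$. By \eqref{basic}, \eqref{dist} and Jensen's inequality, $1\ge\min T^n1\ge M_ne^{-\E D}$. Using \eqref{dyadic}, and \eqref{prefix} with $B=1$, we obtain
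\[
\log M_n\le\E D\le\sum_{k\ge1}s_k\sum_{i<n}\min(1,b_{k,i}).
\]
By Proposition \ref{key} the inner sum is at most
\[
1+\int_0^\infty\min\big(1,M_ne^{1-t/(C_2u_k)}\big)\,dt\le C_2u_k(3+\log M_n).
\]
Use this bound for $k>k_0$, where $k_0$ is chosen by \eqref{sum} so that $C_2\sum_{k>k_0}s_ku_k\le1/2$. For each $k\le k_0$ the series $\sum_ib_{k,i}$ converges, by Proposition \ref{key} and $\log M_i^*=o(i)$. Hence $\log M_n\le C+\frac12\log M_n$ with $C$ independent of $n$. So $M=\sup_nM_n$ is finite. Now
\[
\sum_n\sup_x\sum_{|J|=n}p_J(x)a(J)\le\sum_ks_k\sum_nb_{k,n}\le eM\sum_ks_k(1+C_2u_k)<\infty .
\]

(ii)$\Rightarrow$(iii). Let $\varepsilon_n$ be the $n$th term of the series in (ii). Then \eqref{mean} holds, and Theorem \ref{general} gives the Ruelle operator theorem. Also $\int a(\omega|n)\,d\lambda_*\le\|h\|\varepsilon_n$, so $D$ is $\lambda_*$-integrable.

(iii)$\Rightarrow$(i), and the last assertion, follow from Proposition \ref{unique}.
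\end{proof}

\begin{proof}[Proof of Corollary \ref{dini}]
Under (a), almost every $\omega$ has some $\theta<1$ with $\delta(\omega|n)\le\theta^n$ for large $n$. This gives (i).

Assume (b), and put $c_n(t)=\sup_x\sum_{|J|=n,\,\delta(J)>t}p_J(x)$. This is submultiplicative in $n$ and nonincreasing in $t$. There are $0<\eta<1$ and $n_0\ge1$ with $c_n(\theta^n)\le\eta$ for $n\ge n_0$. If $n\ge l\ge n_0$, split $n$ into $\lfloor n/l\rfloor$ parts of size at least $l$. This gives
\[
c_n(\theta^l)\le\eta^{\lfloor n/l\rfloor}.
\]
Put $e_{n_0}=a_0$, and $e_l=\alpha(\theta^{l-1})-\alpha(\theta^l)$ for $l>n_0$. The Dini condition gives $\sum_lle_l<\infty$. For $n\ge n_0$,
\[
[a(J)-\alpha(\theta^n)]_+\le\sum_{l=n_0}^ne_l\one\{\delta(J)>\theta^l\}.
\]
So the numbers $\beta_n=\sup_x\sum_{|J|=n}p_J(x)[a(J)-\alpha(\theta^n)]_+$ satisfy
\[
\sum_{n\ge n_0}\beta_n\le\sum_{l\ge n_0}e_l\sum_{n\ge l}\eta^{\lfloor n/l\rfloor}\le\frac1{1-\eta}\sum_{l\ge n_0}le_l<\infty .
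\]
Theorem \ref{general} applies with $\varepsilon_n=\alpha(\theta^n)+\beta_n$. In particular $M_n$ is bounded. The $n$th term in (ii) is at most $M_n\alpha(\theta^n)+\beta_n$, so (ii) holds.
\end{proof}

\section{Necessity and examples}

By Markov's inequality, \eqref{weak} holds for $\eta<\theta<1$, with limit $0$, whenever
\begin{equation}\label{diam}
\sup_x\sum_{|J|=n}p_J(x)\,\delta(J)\le C(\eta\varrho)^n\qquad(n\ge0)
\end{equation}
for some $C$ and $\eta<1$.

\begin{proof}[Proof of Theorem \ref{converse}]
By Corollary \ref{dini} and Theorem \ref{main}, for the first assertion it suffices to derive \eqref{weak} from the Ruelle operator theorem. When that theorem holds, $\zeta:=\max_j\|q_j\|<1$, because $m\ge2$.

(a) For all $x$,
\[
\sum_{|J|=|U|}q_J(x)\Lip(w_J)\le1-(1-\Lip(w_U))\min q_U<1 .
\]
Iteration gives \eqref{diam}.

(b) Here we do not use nonexpansiveness. The Ruelle operator theorem gives $\|p_J\|\le C\zeta^{|J|}$, so $\max_{|J|=k}\|p_J\|<1$ for some $k$. Conversely, assume the latter inequality. Then $\|p_J\|\le C\eta^{|J|}$ for some $\eta<1$. The intervals $w_JK$ with $|J|=n$ do not overlap, so $\sum_{|J|=n}\delta(J)\le\diam K$. This gives \eqref{diam}, and hence both \eqref{weak} and \eqref{expo}. We saw in \S3 that \eqref{expo} implies the Ruelle operator theorem.

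(c) Write $T_\phi$ for the operator with weights $p_j=e^{\phi_j}$. The sets
\[
\mathcal E_N=\{\phi\in\mathcal D^m:\ \max T_\phi^n1\le N\min T_\phi^n1\text{ for all }n\},\qquad N\in\mathbb N,
\]
are closed and invariant under adding a common constant to the $\phi_j$. The union of their boundaries is meagre. Let $\phi$ lie outside this union and satisfy the Ruelle operator theorem. Then $\phi$ is interior to some $\mathcal E_N$.

Suppose that \eqref{weak} fails for every $\theta$. Then there is $c_1>0$ and there are lengths $n'\to\infty$, numbers $t=e^{-o(n')}$ and points $x$ such that
\[
\sum_{|J|=n',\ \delta(J)>t}q_J(x)\ge c_1 .
\]
Let $n=\lfloor n'/2\rfloor$, and condition on the first $n'-n$ letters. We find a word $U$ with $|U|\ge n$ such that $z=w_Ux$ satisfies
\begin{equation}\label{trap}
\sum_{|J|=n,\ \delta(UJ)>t}q_J(z)\ge c_1 .
\end{equation}
Let $Z$ be the union of the sets $w_{UJ}K$ with $|J|<n$ and $\delta(UJ)>t$. Then $\dist(Z,K\setminus Z)\ge ct^s$, so $\one_Z$ has norm $o(n)$ in $\mathcal D$. For fixed $\Lambda>0$ and large $n$, the tuple $\phi'_j=\phi_j+(\Lambda/n)\one_Z$ therefore lies in $\mathcal E_N$.

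For each word $J$ in \eqref{trap}, all the points $w_{J|i}z$ with $i<n$ lie in $Z$. Hence $T_{\phi'}^n1(z)\ge c_2e^\Lambda$, where $c_2>0$ depends on neither $n$ nor $\Lambda$.

The measure $h\mu$ is stationary for the Markov chain that moves from $y$ to $w_jy$ with probability $q_j(y)$. The sets $w_VK$ with $|V|$ fixed are disjoint, so $(h\mu)(w_VK)=\lambda_*[V]$. It follows that $(h\mu)(Z)\le n\lambda_*[U]\le n\zeta^n$. So from some starting point $y$ the chain visits $Z$ before time $n$ with probability at most $n^2\zeta^n$. Thus
\[
T_{\phi'}^n1(y)\le C(1+n^2\zeta^ne^\Lambda),\qquad C=\max h/\min h .
\]
Letting $n\to\infty$ gives $c_2e^\Lambda\le NC$, which is false for large $\Lambda$.
\end{proof}

\begin{re}\label{compare}
(1) We have $\gamma_{IJ}(x)\le\gamma_I(x)\gamma_J(w_Ix)$ and $\delta(J)\le2\gamma_J(x)\diam K$. So \eqref{gap} implies \eqref{diam}, and Corollary \ref{dini} contains Theorems 1.2 and 4.5 of \cite{JY}. If all the maps are weakly contractive, then $\delta(J)\to0$ uniformly as $|J|\to\infty$. The same argument then works with the supremum in $\gamma_J$ restricted to $d(x,y)\le t$, for any $t>0$. For $C^1$ maps of a compact convex set, this covers the version of \eqref{gap} with $\|Dw_J(x)\|$ in place of $\gamma_J(x)$.

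(2) One cannot write $\le1$ in \eqref{weak}. Any continuous function on a shift space is Lipschitz for a compatible metric in which the maps $x\mapsto jx$ are nonexpansive. Probability weights always satisfy \eqref{weak} with $\le1$. Bramson and Kalikow \cite{BK} constructed positive continuous probability weights with more than one stationary measure.

(3) Condition (i) is not always necessary. On $\{0,1\}^{\mathbb N}$ take $w_jx=jx$ and $p_j=e^{u\circ w_j-u}$, where $u(x)=\sum_{i\ge1}(-1)^ix_i/i^2$. The operator is conjugate to the one with constant weights, so the Ruelle operator theorem holds. But $\log p_j$ oscillates by at least $1/(n+1)$ on each cylinder of length $n$. So \eqref{series} fails for every $\omega$ and every modulus.
\end{re}

\begin{ex}\label{cantor}
We construct two weakly contractive interval maps all of whose compositions have derivative $1$ at the origin. Write each binary word as $V=I0^n$, where $I$ is empty or ends in $1$, and put
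\[
G(V)=\frac1{(n+1)^4+16^{|I|}},\qquad \ell(V)=\sum_{V'}G(VV').
\]
Then $G(jV)<G(V)$ for $j=0,1$. The sums are finite because $G(V)\le(n+1)^{-2}4^{-|I|}$.

Start from $K=X_\emptyset=[0,\ell(\emptyset)]$. Divide each interval $X_V$, of length $\ell(V)$, from left to right into $X_{V0}$, an open gap of length $G(V)$, and $X_{V1}$. The gaps have full measure in $K$. Let $w_j:K\to X_j$ be the increasing absolutely continuous bijection with slope $G(jV)/G(V)$ on the gap of $X_V$. It is weakly contractive and maps $X_V$ onto $X_{jV}$. For each fixed $V$,
\[
\ell(V0^n)=\sum_{i\ge n}G(V0^i)+O(2^{-n})\sim\frac1{3n^3}.
\]
Since $X_{0^n}=[0,\ell(0^n)]$, it follows that $w_J'(0)=1$ for every $J$.

Take any Dini weights. Condition \eqref{gap} would give both $\varrho^{-n}T^n1(0)\to0$ and the Ruelle operator theorem, which is impossible. So it never holds, either on $K$ or on the attractor. Theorem \ref{converse}(b) nevertheless determines exactly when the Ruelle operator theorem holds. For instance it holds whenever $\max_j\|p_j\|<\min(p_0+p_1)$.
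\end{ex}

\begin{ex}
Theorem \ref{main} also applies when no sequence shrinks the space exponentially. Let $K=\{0,1\}^{\mathbb N}$ and $w_jx=jx$. Put $d(x,y)=(1+n)^{-1}(1+N)^{-1}$ if the longest common prefix of $x\ne y$ has length $n$ and contains $N$ ones. Take any Lipschitz weights, with a linear modulus.

For every ergodic measure except the point mass at $0^\infty$, we have $\delta(\omega|n)\asymp n^{-2}$ almost everywhere. That point mass is an equilibrium state only if $p_0(0^\infty)=\varrho$. So the Ruelle operator theorem holds if $p_0(0^\infty)<\varrho$. Evaluating $Th=\varrho h$ at $0^\infty$ shows that this inequality is also necessary.
\end{ex}

\begin{ex}\label{counter}
Without nonexpansiveness, (i) does not imply the Ruelle operator theorem, even for Lipschitz maps and weights. Let $z=(z_i)_{i\ge0}$ be the indicator sequence of the integers whose ternary digits are all $0$ or $1$. Let $K$ be its orbit closure under the shift $\tau$, with $d(x,y)=2^{-\min\{i:\,x_i\ne y_i\}}$. It contains $0^\infty$. For each $k$, the sequence $z$ is a concatenation of two kinds of blocks of length $3^k$: the zero block, and one with $2^k$ ones. So $z$ has $O(n)$ subwords of length $n$, each with $o(n)$ ones.

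Let $r(x)$ be the index of the first $1$ in $x$. Call $x$ \emph{marked} if $r(x)\in\{0,1,4,9,\dots\}$. Put $w_1=\tau$. Put $w_2x=0^\infty$ if $x$ is marked, and $w_2x=\tau x$ otherwise. Both maps are $2$-Lipschitz. Take $p_1(x)=p_2(x)=\frac12\Gamma^{x_0}$ with $\Gamma>1$. Then $2^{-n}\le p_J\le2^{-n}e^{o(n)}$ for $|J|=n$. So $\varrho=1$, and the uniform Bernoulli measure is the only equilibrium state.

Suppose that $\delta(\omega|n)>2^{-n}$. Then some $x$ has $r(w_{\omega|n}x)<n$. For this $x$ and all $i\le n$ we have $w_{\omega|i}x=\tau^ix$ and $r(\tau^ix)<2n$. So for large $n$ at least $c\sqrt n$ of the points $\tau^ix$, $i<n$, are marked, and $\omega_{i+1}=1$ at each of these times. These times depend only on the first $2n$ letters of $x$. The event $\delta(\omega|n)>2^{-n}$ therefore has probability $O(n2^{-c\sqrt n})$. By the Borel--Cantelli lemma, $\delta(\omega|n)\le2^{-n}$ for large $n$, almost surely. So (i) holds with a linear modulus.

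On the other hand, the $j$th gap between ones of $z$ is at most $3^v$, where $2^v$ is the largest power of $2$ dividing $j$. Since $\sqrt3<2$, at most $C2^k$ of the points $\tau^iz$, $i<3^k$, are marked. Keeping only the words that use $w_1$ at those times gives
\[
T^{3^k}1(z)\ge(\Gamma\,2^{-C})^{2^k}.
\]
For $\Gamma>2^C$ this is unbounded, and the Ruelle operator theorem fails.
\end{ex}

\end{document}
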